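\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}

\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\Row}{Row}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\below}{\mathbin{\upharpoonright}}
\newcommand{\past}{\mathbin{\downharpoonright}}

\title{A single universal graph at $\aleph_{\omega_1+1}$ or $\aleph_{\omega+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

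\begin{document}

\begin{abstract}
From a supercompact cardinal we obtain a model in which $\aleph_{\omega_1}$ is a strong limit, $2^{\aleph_{\omega_1}}>\aleph_{\omega_1+1}$, and there is a single universal graph on $\aleph_{\omega_1+1}$. Earlier work at this cardinal gave a jointly universal family of size $\aleph_{\omega_1+2}$. The power of $\aleph_{\omega_1}$ can be $\aleph_{\omega_1+\gamma+1}$ for any countable $\gamma\geq1$, and the graph can be placed on $\aleph_{\omega_1+n}$ for any finite $n$ with $1\leq n\leq\gamma$. The method applies to other cofinalities, including $\omega$. We also show that the singular cardinal hypothesis can fail at $\aleph_\omega$, or at $\aleph_{\omega_1}$, while there are universal graphs in all infinite cardinalities.
\end{abstract}

\maketitle

\section{Introduction}

Stronger forcing conditions are lower in the order, and $\ro(\PP)$ is the Boolean completion of $\PP$. A forcing is $\theta$-closed ($\theta$-directed closed) if its decreasing sequences (directed subsets) of size less than $\theta$ have lower bounds. A statement holds for \emph{$U$-most} $x$ if it holds on a member of the ultrafilter $U$. Inaccessible means strongly inaccessible.

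A graph on a cardinal $\mu$ is \emph{universal} if it contains an induced copy of each graph on $\mu$. A family is \emph{jointly universal} if each graph on $\mu$ has an induced copy in one of its members. We shall work with a more general notion. A \emph{$\nu$-colouring} of a set $X$ is a function from the non-empty finite sequences in $X$ to $\nu$. An injection $f$ \emph{embeds} a colouring $c$ into a colouring $d$ if $d(f\circ\vec x)=c(\vec x)$ for all $\vec x$. A $\nu$-colouring of $\mu$ is \emph{universal} if all $\nu$-colourings of $\mu$ embed into it. A universal $2$-colouring $d$ gives a universal graph, in which distinct $x,y$ are joined when $d(x,y)=d(y,x)=1$. Similarly, a universal $2^{|L|}$-colouring gives a universal structure for a relational language $L$.

When $2^{<\mu}=\mu$, saturated or special models provide a universal graph on $\mu$ \cite[Section 5.1]{CK}. Shelah \cite{Shelah} showed that there can also be one when $\kappa=\kappa^{<\kappa}<\mu<2^\kappa$ and $\mu$ is regular; see also Mekler \cite{Mekler}. The study of singular strong limit $\kappa$ was begun by D\v{z}amonja and Shelah \cite{DS}. They prepared a supercompact cardinal and then applied Prikry forcing, obtaining $\kappa^{++}$ jointly universal graphs on $\kappa^+$ with $2^{\kappa^+}$ large. Cummings, D\v{z}amonja, Magidor, Morgan and Shelah \cite{CDMMS} extended this to uncountable cofinality, and Cummings, D\v{z}amonja and Morgan \cite{CDM} brought it down to $\aleph_\omega$. For regular uncountable $\lambda$, Davis \cite{Davis} obtained $\aleph_{\lambda+2}$ jointly universal graphs on $\aleph_{\lambda+1}$ together with $2^{\aleph_\lambda}=2^{\aleph_{\lambda+1}}=\aleph_{\lambda+3}$. More recently Po\'or and Shelah \cite{PS} gave a construction of a single universal graph on a regular cardinal between a singular strong limit $\kappa$ and $2^\kappa$. Their $\kappa$ remains a fixed point of the aleph function, and they leave small singular cardinals such as $\aleph_\omega$ to future work. We know of no later treatment of that case, which is the subject of this paper.

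\begin{theorem}\label{main}
Assume GCH. Let $\kappa$ be supercompact and let $\lambda<\kappa$ be regular with $\lambda<\aleph_\lambda$. Let $1\leq n<\omega$ and $n\leq\gamma<\lambda$. Then there is a forcing extension, with no new subsets of $\lambda$, in which:
\begin{enumerate}[(a)]
\item $\kappa=\aleph_\lambda$ is a strong limit and $2^{\aleph_\lambda}=2^{\aleph_{\lambda+n}}=\aleph_{\lambda+\gamma+1}$.
\item There is a universal graph on $\aleph_{\lambda+n}$. Indeed there is a universal $\nu$-colouring of $\aleph_{\lambda+n}$ whenever $2\leq\nu<\aleph_\lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{all}
When $n=\gamma=1$ we can arrange in addition that there is a universal graph on every infinite cardinal.
\end{theorem}

The case $n=1$, $\gamma=2$ has the cardinal arithmetic of \cite{Davis}, with one graph in place of $\aleph_{\lambda+2}$ graphs. Taking $\lambda=\omega$ improves \cite{CDM} in the same way. GCH can be forced while keeping $\kappa$ supercompact, and the hypothesis $\lambda<\aleph_\lambda$ excludes only weakly inaccessible $\lambda$. The bound on $\nu$ is sharp: by \cite[Section 1]{PS}, under (a) there is no universal $\aleph_\lambda$-colouring of $\aleph_{\lambda+n}$, even for pairs.

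Write $\mu$ for $\kappa^{+n}$. In Section \ref{sequences} we construct a sequence $u$ of measures with guiding generics, and define from it a Magidor forcing $\R_u$ with interleaved collapses. Forcings of this kind go back to \cite{Magidor1,Magidor2,FW,Cummings}, and we prove everything that we need about ours.

In Section \ref{properties} we show that a universal $\kappa$-colouring of $\mu$ yields a universal graph after forcing with $\R_u$. The idea of letting $\kappa$ colours stand for small names is due to Po\'or and Shelah \cite{PS}, and a related analysis of names appears in \cite{Davis}. The reduction in \cite{PS} needs a large pseudo-intersection for any $\mu$ large sets. We treat one vertex at a time, and so need this only for fewer than $\mu$ sets. For $\mu=\kappa^+$ that is just normality.

In Section \ref{preparation} we force the universal $\kappa$-colouring. Like \cite{Shelah,Mekler,PS} we use strongly almost disjoint families in the style of Baumgartner \cite{Baumgartner}, and our compatibility requirement descends from the one in \cite{DS,CDMMS,Davis}. However, our iteration runs along the $\mu$ vertices rather than along a list of graphs, and builds all the embeddings at once. It also adds localising functions. In Section \ref{model} we use a master condition argument, in the spirit of \cite{DS}, to show that these functions supply the guiding generics, and we assemble the model.

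\section{Ultrafilter sequences and the definition of $\R_u$}\label{sequences}

From now on we fix a regular cardinal $\lambda$, possibly $\omega$, and an ordinal $\gamma<\lambda$.

\subsection{Ultrafilter sequences}

\begin{definition}
We define by recursion on $\kappa_w$ when
$$w=\langle\kappa_w,\F_{w,i}\mid i<\lh w\rangle$$
is an \emph{ultrafilter sequence}. We require that $\lh w\leq\lambda<\kappa_w$, that $\kappa_w$ is inaccessible, and that $2^{\kappa_w}<\tau_w:=\kappa_w^{+\gamma+2}$.

Each $\F_{w,i}$ is a set of \emph{$i$-constraints}. These are functions $h$ whose domain consists of ultrafilter sequences $v$ with $\lh v=i$ and $\kappa_v<\kappa_w$, and which satisfy
$$h(v)\in\C(v,w):=\Coll(\tau_v,{<}\kappa_w).$$
We write $h'\leq h$ if $\dom h'\subseteq\dom h$ and $h'(v)\supseteq h(v)$ for all $v\in\dom h'$. We write $h\below v$ for the restriction of $h$ to $\{v'\mid\kappa_{v'}<\kappa_v\}$, and $h\past x$ for its restriction to $\{v'\mid x\in V_{\kappa_{v'}}\}$. The following must hold for all $i<\lh w$.
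\begin{enumerate}[(U1)]
\item The subsets of $V_{\kappa_w}$ that contain the domain of a member of $\F_{w,i}$ form an ultrafilter $U_{w,i}$. The set $\F_{w,i}$ is closed under restriction to members of $U_{w,i}$, and under $h\mapsto h\past x$ for $x\in V_{\kappa_w}$.
\item (Normality) If $h^x\in\F_{w,i}$ for $x\in V_{\kappa_w}$, then some $h\in\F_{w,i}$ satisfies $h\past x\leq h^x$ for all $x$.
\item (Genericity) Suppose that $h\in\F_{w,i}$, and that $Z_v\subseteq\C(v,w)$ is open and dense below $h(v)$ for each $v\in\dom h$. Then there is $h'\leq h$ in $\F_{w,i}$ with $h'(v)\in Z_v$ for all $v\in\dom h'$.
\item (Coherence) Let $k<i$. If $h\in\F_{w,k}$ then $h\below v\in\F_{v,k}$ for $U_{w,i}$-most $v$. Conversely, if $h^v\in\F_{v,k}$ for $U_{w,i}$-most $v$, then some $h\in\F_{w,k}$ satisfies $h\below v=h^v$ for $U_{w,i}$-most $v$.
\end{enumerate}
\end{definition}

By (U1) and (U2), any fewer than $\kappa_w$ members of $\F_{w,i}$ have a lower bound in $\F_{w,i}$, and $U_{w,i}$ is $\kappa_w$-complete. Also, a function $f$ with $f(v)\in V_{\kappa_v}$ for $U_{w,i}$-most $v$ is constant on a member of $U_{w,i}$. Otherwise we could choose $h^x$ with domain disjoint from $f^{-1}\{x\}$ and contradict (U2).

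\begin{definition}
An ultrafilter sequence $w$ is \emph{$\mu$-directed} if for all $i<\lh w$ and $F\subseteq\F_{w,i}$ with $|F|<\mu$ there is $h^*\in\F_{w,i}$ with the following property: for each $h\in F$ there is $\delta<\kappa_w$ such that $h^*\past\delta\leq h$.
\end{definition}

By normality every $w$ is $\kappa_w^+$-directed.

\subsection{Constructing a directed sequence}

In this subsection we make the following assumptions, which will be realised in Section \ref{model}.

\begin{setting}\label{embedding}
Let $\kappa>\lambda$ be inaccessible, $2^\kappa=\chi=\kappa^{+\gamma+1}$, and $\mu$ regular with $\kappa<\mu\leq\chi$. In some forcing extension $V^*$ with no new $\chi^+$-sequences of ordinals there is an elementary $j:V\to M$ with critical point $\kappa$ and $j(\kappa)>\chi^+$, where $M$ is transitive and closed under $\chi^+$-sequences in $V^*$.

Let $\HH$ be the set of functions from $V_\kappa$ to $V_\kappa$. Say that $S\in\HH$ \emph{localises} $F\subseteq\HH$ if:
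\begin{enumerate}[(L1)]
\item For each $f\in F$ there is $\delta<\kappa$ such that $f(x)\in S(x)$ for all $x\in V_\kappa\setminus V_\delta$.
\item $j(S)(\sigma)=\{j(f)(\sigma)\mid f\in F\}$ for all $\sigma\in V^M_{\kappa+\omega}\setminus V_\kappa$.
\end{enumerate}
Assume that each subset of $\HH$ of size less than $\mu$ is localised by some $S$, and that $\HH$ is a union of $\mu$ localised sets.
\end{setting}

Note that $V$, $V^*$ and $M$ have the same $H(\chi^{++})$.

\begin{proposition}\label{exists}
There is in $V$ a $\mu$-directed ultrafilter sequence $u$ with $\kappa_u=\kappa$ and $\lh u=\lambda$, such that for all $i<\lambda$,
$$U_{u,i}=\{X\subseteq V_\kappa\mid \langle\kappa,\F_{u,k}\mid k<i\rangle\in j(X)\}.$$
\end{proposition}

\begin{proof}
We define the $\F_{u,i}\subseteq V_{\kappa+1}$ by recursion in $V^*$. Every initial segment of the construction lies in $H(\chi^{++})$, and so in both $V$ and $M$. Suppose that $\sigma:=\langle\kappa,\F_{u,k}\mid k<i\rangle$ is an ultrafilter sequence in $V$. Then it is one in $M$, with $\tau_\sigma=\chi^+$. Put
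$$\C:=\Coll(\chi^+,{<}j(\kappa))^M,\qquad N:=\{j(f)(\sigma)\mid f\in\HH\}.$$
Then $\sigma\in N\prec V^M_{j(\kappa)}$. By (L2), every subset of $N$ of size less than $\mu$ belongs to $N$, and $N=\bigcup_{y<\mu}N_y$ where $N_y\in N$ and $|N_y|\leq\chi$.

Choose a decreasing sequence $\langle c_y\mid y<\mu\rangle$ in $\C\cap N$ such that $c_y$ extends a member of each maximal antichain of $\C$ that belongs to $N_y$. This is possible because at step $y$ the set of earlier conditions is in $N$. The closure of $\C$ gives a suitable $c_y$ in $M$, and elementarity gives one in $N$.

Let $\F_{u,i}$ consist of the $i$-constraints $h\in V$ for $\kappa$ such that $\sigma\in\dom j(h)$ and $c_y\leq j(h)(\sigma)$ for some $y$. Fix $e_y\in\F_{u,i}$ with $j(e_y)(\sigma)=c_y$. Clause (U1) and the formula for $U_{u,i}$ are immediate.

For (U2), since $\kappa<\mu$ there is one $y$ with $c_y\leq j(h^x)(\sigma)$ for all $x\in V_\kappa$. Restrict $e_y$ to those $v$ such that $v\in\dom h^x$ and $e_y(v)\leq h^x(v)$ for all $x\in V_{\kappa_v}$. This set is in $U_{u,i}$ because $\kappa_\sigma=\kappa$.

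For (U3), choose for each $v$ a maximal antichain $A(v)$ of $\Coll(\tau_v,{<}\kappa)$ whose members lie in $Z_v$ or are incompatible with $h(v)$. By the $\kappa$-cc, $A(v)\in V_\kappa$, so $j(A)(\sigma)\in N$. Some $c_y$ therefore extends both $j(h)(\sigma)$ and a member of $j(A)(\sigma)$. Then $e_y(v)\leq h(v)$ and $e_y(v)\in Z_v$ for $U_{u,i}$-most $v$.

For (U4), the first half holds because $j(h)\below\sigma=h\in\F_{\sigma,k}$. For the second half take $h:=j(v\mapsto h^v)(\sigma)$, which is in $\F_{\sigma,k}=\F_{u,k}$.

Finally let $F\subseteq\F_{u,i}$ have size less than $\mu$, and take $y$ with $c_y\leq j(h)(\sigma)$ for all $h\in F$. For $h\in F$ let $f_h(v)$ be $1$ if $v\in\dom e_y\cap\dom h$ and $e_y(v)\leq h(v)$, and $0$ otherwise. Let $S$ localise $\{f_h\mid h\in F\}$. By (L2) the set $X:=\{v\mid0\notin S(v)\}$ is in $U_{u,i}$. By (L1) the restriction of $e_y$ to $X$ witnesses directedness for $F$.
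\end{proof}

\subsection{Definition of the forcing}

To describe the first collapse we add a dummy sequence $o$, with $\lh o=-1$, $\kappa_o=\lambda$ and $\tau_o=\lambda^+$.

\begin{definition}
Let $w$ be an ultrafilter sequence, and let $z$ be $o$ or an ultrafilter sequence with $\kappa_z<\kappa_w$ and $\lh z<\lh w$. A condition $p\in\R_{z,w}$ is a function on the interval $[\lh z,\lh w)$, with a distinguished finite set $a^p$ of indices that contains $\lh z$. Write $i^+$ for the least member of $a^p\cup\{\lh w\}$ above $i$, and $i^-$ for the greatest member of $a^p$ below $i$. Put $v^p_{\lh w}:=w$. We require:
\begin{itemize}
\item If $i\in a^p$ then $p(i)=(v^p_i,c^p_i)$. Here $v_i^p=z$ if $i=\lh z$, and otherwise $v^p_i$ is an ultrafilter sequence of length $i$. Moreover $\kappa_{v^p_i}<\kappa_{v^p_{i^+}}$ and $c^p_i\in\C(v^p_i,v^p_{i^+})$.
\item If $i\notin a^p$ then $p(i)\in\F_{v^p_{i^+},i}$, and $p(i^-)\in V_{\kappa_v}$ for all $v\in\dom p(i)$.
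\end{itemize}
We put $q\leq p$ if $a^q\supseteq a^p$ and:
\begin{itemize}
\item For $i\in a^p$, $v^q_i=v^p_i$ and $c^q_i\supseteq c^p_i$.
\item For $i\in a^q\setminus a^p$, $v^q_i\in\dom p(i)$ and $c^q_i\supseteq p(i)(v^q_i)$.
\item For $i\notin a^q$, $q(i)\leq p(i)$.
\end{itemize}
If also $a^q=a^p$ then $q$ is a \emph{direct extension} of $p$, written $q\leq^*p$. Let $\R_w:=\R_{o,w}$.
\end{definition}

The requirement $p(i^-)\in V_{\kappa_v}$ can always be met by discarding a bounded part of $\dom p(i)$, and we do so tacitly when strengthening a collapse. We write $p_{<i}$, $p_{\leq i}$ and $p_{\geq i}$ for the evident restrictions of $p$. The following facts come directly from the definition.
\begin{enumerate}[(R1)]
\item The order $\leq^*$ on $\R_{z,w}$ is $\tau_z$-closed, and $|\R_{z,w}|\leq2^{\kappa_w}<\tau_w$.
\item The \emph{lower part} $p_{\leq\max a^p}$ of $p$ is in $V_{\kappa_w}$, and conditions with the same lower part are compatible. So $\R_{z,w}$ is $\kappa_w^+$-cc.
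\item Let $\lh z<i=\lh v<\lh w$ and $\kappa_z<\kappa_v<\kappa_w$. The conditions with $i\in a^p$ and $v^p_i=v$ form an open set, which $p\mapsto(p_{<i},p_{\geq i})$ maps isomorphically onto $\R_{z,v}\times\R_{v,w}$.
\end{enumerate}

Let $i\notin a^p$ and $v\in\dom p(i)$. Call $v$ \emph{addable} to $p$ if $p(m)\below v\in\F_{v,m}$ whenever $i^-<m<i$. By coherence and completeness, the addable $v$ form a member of $U_{v^p_{i^+},i}$. For addable $v$, define $p+v\leq p$ by making three changes to $p$:
\begin{itemize}
\item Replace $p(i)$ by $(v,p(i)(v))$.
\item For $i^-<m<i$, replace $p(m)$ by $p(m)\below v$.
\item For $i<m<i^+$, replace $p(m)$ by $p(m)\past(v,p(i)(v))$.
\end{itemize}
In particular the conditions $q$ with $i\in a^q$ are dense. If $q\leq p$, $i\in a^q\setminus a^p$ and $v^q_i$ is addable to $p$, then $q\leq p+v^q_i$.

\section{Properties of the forcing $\R_u$}\label{properties}

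\subsection{The Prikry property}

\begin{lemma}\label{diagonal}
Let $p\in\R_{z,w}$ and let $i$ be an index not in $a^p$. Let $E\subseteq\R_{z,w}$ be closed under direct extension, and suppose that each $q\leq p$ with $a^q=a^p\cup\{i\}$ has a direct extension in $E$. Then there is $p'\leq^*p$ such that every $v\in\dom p'(i)$ is addable to $p'$ and satisfies $p'+v\in E$.
\end{lemma}

\begin{proof}
Compute $i^-$ and $i^+$ in $p$, and put $x:=v^p_{i^+}$. We may assume that all members of $\dom p(i)$ are addable. Call $q_{\geq i^+}$ the \emph{top} of a condition $q\leq p$. It is empty if $x=w$, and otherwise it belongs to $\R_{x,w}$, where $\leq^*$ is $\kappa_x^+$-closed.

Run through the $\kappa_x$ pairs $(v,c)$ with $v\in\dom p(i)$ and $c\leq p(i)(v)$ in $\C(v,x)$. At each step choose $q\leq^*p+v$ in $E$ such that $c^q_i\leq c$ and the top of $q$ directly extends all tops chosen earlier. Let $t$ directly extend all these tops. For each $v$, the set
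$$Z_v:=\{c^q_i\mid q\in E,\ q\leq^*p+v,\ q\text{ has top }t\}$$
is then open and dense below $p(i)(v)$. By genericity there are $h\leq p(i)$ in $\F_{x,i}$ and, for $v\in\dom h$, conditions $q_v\leq^*p+v$ in $E$ with top $t$ and $q_v(i)=(v,h(v))$.

We now merge the $q_v$. In the following, ``most'' refers to $U_{x,i}$.
\begin{itemize}
\item Since $(q_v)_{\leq i^-}\in V_{\kappa_v}$, it takes a fixed value $b$ for most $v$.
\item For $i^-<m<i$, coherence gives $h_m\in\F_{x,m}$ with $h_m\below v=q_v(m)$ for most $v$. As $\kappa_v$ is unbounded in $\kappa_x$ on any large set, $h_m\leq p(m)$.
\item For $i<m<i^+$, normality gives $h_m\leq p(m)$ in $\F_{x,m}$ with $h_m\past v\leq q_v(m)$ for all $v\in\dom h$.
\end{itemize}
Restrict $h$ to a single large set on which all of these statements hold. Let $p'\leq^*p$ be made up of $b$, the $h_m$, $h$ and $t$. Every $v\in\dom p'(i)$ is addable to $p'$, and $p'+v\leq^*q_v$.
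\end{proof}

\begin{proposition}\label{prikry}
Every sentence $\varphi$ of the forcing language is decided by a direct extension of any given $p\in\R_{z,w}$. Hence $\R_{z,w}$ adds no bounded subsets of $\tau_z$.
\end{proposition}

\begin{proof}
Let $a$ be a finite set of indices. Say that $p$ \emph{handles} $a$ if either $p\Vdash\varphi$, or no $q\leq p$ with $a^q=a$ forces $\varphi$. This property passes to extensions. We show by induction on $|a\setminus a^p|$ that any $p$ with $a^p\subseteq a$ has a direct extension handling $a$.

If $a=a^p$, then either some direct extension forces $\varphi$ or $p$ itself handles $a$. Otherwise pick $i\in a\setminus a^p$. By the induction hypothesis, Lemma \ref{diagonal} applies to the set of conditions handling $a$. Take the resulting $p'$, and shrink $\dom p'(i)$ so that either all or none of the conditions $p'+v$ force $\varphi$. In the first case $p'\Vdash\varphi$, since these conditions are predense below $p'$. In the second case any $q\leq p'$ with $a^q=a$ extends some $p'+v$, and so does not force $\varphi$. Either way $p'$ handles $a$.

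There are at most $\lambda<\tau_z$ sets $a$, so by (R1) some $p'\leq^*p$ handles all $a\supseteq a^p$. Then either $p'$ forces $\varphi$ or none of its extensions does. The last assertion follows from this and (R1).
\end{proof}

Let $J$ be $\R_w$-generic. For $0\leq i<\lh w$ it determines an ultrafilter sequence $v_i$ and, by (R3), an $\R_{v_i}$-generic filter $J_i$. Put $\kappa_i:=\kappa_{v_i}$ and $\tau_i:=\tau_{v_i}$.

\begin{proposition}\label{cardinals}
Suppose that $\lh w$ is a limit ordinal.
\begin{enumerate}[(a)]
\item The sequence $\langle\kappa_i\mid i<\lh w\rangle$ is increasing, continuous and cofinal in $\kappa_w$.
\item $V[J]$ has no new subsets of $\lambda$, and its bounded subsets of $\tau_i$ lie in $V[J_i]$.
\item If $i$ is zero or a successor, then $V[J_i]$ is an extension of $V$ by a $\kappa_i$-cc forcing of size $\kappa_i$.
\item The cardinals of $V[J]$ strictly between $\lambda^+$ and $\kappa_w$ are the $V$-cardinals in the intervals $[\kappa_i,\tau_i]$. Moreover $\kappa_w$ is a strong limit in $V[J]$.
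\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is a density argument, since the addable sequences at any index $i\notin a^p$ are unbounded below $v^p_{i^+}$.

The first half of (b) is Proposition \ref{prikry}. For the second half, view $V[J]$ as an extension first by $\R_{v_i,w}$ and then by $\R_{v_i}$. In the intermediate model, a nice $\R_{v_i}$-name for a subset of $\beta<\tau_i$ is coded by a subset of $\beta\times\R_{v_i}$. This set has size less than $\tau_i$, so the name is in $V$ by Proposition \ref{prikry}.

For (c), $\R_{v_0}$ is $\C(o,v_0)$. By (R3), $J_{m+1}$ amounts to a generic filter for $\R_{v_m}\times\C(v_m,v_{m+1})$.

This also shows that the cardinals in $(\lambda^+,\kappa_0)$ and in each $(\tau_m,\kappa_{m+1})$ are collapsed. By (b), any cardinal of $V[J_i]$ that is at most $\tau_i$ remains a cardinal in $V[J]$. So the cardinals in $(\kappa_i,\tau_i]$ survive by (R2). The cardinal $\kappa_i$ survives by (c) if $i$ is not a limit, and by continuity if it is. Finally $\kappa_w$ is a strong limit by (b), since $|\R_{v_i}|<\kappa_w$. This proves (d).
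\end{proof}

\subsection{Small names}

\begin{definition}
A forcing $\R$ is \emph{$(\rho,\mu)$-small} if there is $\mathcal B\subseteq\ro(\R)$ of size at most $\rho$ with the following property. For each $F\subseteq\ro(\R)$ with $|F|<\mu$, there are densely many $p$ such that
$$\forall b\in F\ \exists b'\in\mathcal B\ (p\wedge b=p\wedge b').$$
\end{definition}

\begin{lemma}\label{small}
If $w$ is $\mu$-directed and $\lh w$ is a limit ordinal, then $\R_w$ is $(\kappa_w,\mu)$-small.
\end{lemma}

\begin{proof}
Put $\rho:=\kappa_w$. For $\delta<\rho$ and $Y\in V_\rho$, let $b_{\delta,Y}$ be the Boolean value of the statement
\begin{quote}
there is a greatest $i$ with $\kappa_i\leq\delta$, and $Y$ contains the lower part of some $p\in\dot J$ with $\max a^p=i$.
\end{quote}
Let $\mathcal B$ be the set of all $b_{\delta,Y}$.

For an ultrafilter sequence $v\in V_\rho$ with $\lh v<\lh w$, identify the lower parts that end at $v$ with the members of $T_v:=\R_v\times\C(v,w)$. This poset is $\rho$-cc. Fix for the moment a sentence $\varphi$.

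\begin{claim}
Densely many $s\in T_v$ are lower parts of conditions that decide $\varphi$.
\end{claim}

\begin{proof}
Given $(t,c)\in T_v$, take $r\in\R_{v,w}$ with $a^r=\{\lh v\}$ and $r(\lh v)=(v,c)$. We work in $\R_v\times\R_{v,w}$ by (R3). For each $t'\in\R_v$, consider the two statements of the forcing language of $\R_{v,w}$ which say that some $r'$ in the generic filter has $(t',r')\Vdash\varphi$, or has $(t',r')\Vdash\neg\varphi$. Since $|\R_v|<\tau_v$, Proposition \ref{prikry} and (R1) give $r^*\leq^*r$ deciding all these statements.

Take $(t',r')\leq(t,r^*)$ deciding $\varphi$. Then $r'$ forces one of the two statements for $t'$, so $r^*$ forces it too. It follows that $(t',r^*)$ decides $\varphi$, and its lower part extends $(t,c)$ in $T_v$.
\end{proof}

Choose a maximal antichain $Y_v^\varphi\subseteq T_v$ of such lower parts, and note that $Y_v^\varphi\in V_\rho$. For $s\in Y_v^\varphi$ fix a condition $p_s^\varphi$ with lower part $s$ that decides $\varphi$. By completeness and normality there are $h^\varphi_m\in\F_{w,m}$, for $m<\lh w$, such that whenever $\lh v<m$:
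\begin{enumerate}[(i)]
\item $h^\varphi_m\past v\leq p^\varphi_s(m)$ for all $s\in Y^\varphi_v$.
\item $Y^\varphi_v\in V_{\kappa_{v'}}$ for all $v'\in\dom(h^\varphi_m\past v)$.
\end{enumerate}

Now we are given a set $F$ of fewer than $\mu$ sentences and a condition $p$. We may assume that $k:=\max a^p\geq0$. Apply directedness at each index $m>k$. This gives $p^*\leq^*p$ and, for each $\varphi\in F$, an ordinal $\delta_\varphi\in[\kappa_{v^p_k},\rho)$ such that
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $p^*(m)\past\delta_\varphi\leq h^\varphi_m$ for all $m>k$.
\end{enumerate}
Fix $\varphi\in F$, write $\delta:=\delta_\varphi$, and put
$$Y:=\bigcup_{\kappa_v\leq\delta}\{s\in Y^\varphi_v\mid p^\varphi_s\Vdash\varphi\}\in V_\rho.$$
It suffices to show that $p^*$ forces $\varphi$ to be equivalent to the statement defining $b_{\delta,Y}$.

Let $p^*\in J$. By Proposition \ref{cardinals}(a) there is a greatest $i$ with $\kappa_i\leq\delta$, and $i\geq k$. Put $v:=v_i$, and take $q\leq p^*$ in $J$ with $i,i+1\in a^q$. Since $\kappa_{i+1}>\delta$, (ii) and (iii) give $Y^\varphi_v\in V_{\kappa_{i+1}}$. So $Y^\varphi_v$ is a maximal antichain of $\R_v\times\C(v,v_{i+1})$. By the genericity of $J_{i+1}$ we may assume that $q_{\leq i}$ extends some $s\in Y^\varphi_v$.

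At each index $m>i$, the sequence $v^q_m$ or the members of $\dom q(m)$ lie above $\delta$. So (i) and (iii) give $q\leq p^\varphi_s$. Hence $p^\varphi_s\in J$, and $\varphi$ holds in $V[J]$ exactly when $s\in Y$.

Finally, let $p'\in J$ satisfy $\max a^{p'}=i$. Its lower part is in $T_v$ and is compatible with $s$ there. If that lower part is in $Y$, it belongs to the antichain $Y^\varphi_v$ and so equals $s$. Thus $s\in Y$ exactly when the statement defining $b_{\delta,Y}$ holds.
\end{proof}

Smallness handles fewer than $\mu$ decisions at a time, whereas a colouring involves $\mu$ of them. We get around this by letting each vertex record which condition dealt with its own row. For an ordinal $y$, let $\Row(y)$ be the set of finite sequences of ordinals whose greatest entry is $y$.

\begin{lemma}\label{transfer}
Let $\rho$ be inaccessible and $\mu>\rho$, and suppose that there is a universal $\rho$-colouring of $\mu$. Let $\R$ be $\rho^+$-cc and $(\rho,\mu)$-small. Then for $2\leq\nu<\rho$, $\R$ forces that there is a universal $\nu$-colouring of $\mu$.
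\end{lemma}

\begin{proof}
Let $\mathcal B$ witness smallness. Since $|{}^\nu\mathcal B|\leq\rho$, there is a universal colouring $d$ of $\mu$ with colours in ${}^\nu\mathcal B$. Given a generic $J\subseteq\ro(\R)$ and $\vec b\in({}^\nu\mathcal B)^V$, let $e(\vec b)$ be the least $\epsilon$ with $b_\epsilon\in J$, or $0$ if there is none. We show that $e\circ d$ is universal in $V[J]$.

Let $\dot c$ name a $\nu$-colouring of $\mu$. For each $\eta<\mu$, apply smallness to the Boolean values of the statements $\dot c(\vec x)=\epsilon$, for $\vec x\in\Row(\eta)$ and $\epsilon<\nu$. There are fewer than $\mu$ of these. We obtain a maximal antichain $\{p_{\eta,\zeta}\mid\zeta<\rho\}$, listed with repetitions if necessary, and functions $c_{\eta,\zeta}:\Row(\eta)\to{}^\nu\mathcal B$ such that
$$p_{\eta,\zeta}\Vdash\dot c(\vec x)=\dot e(c_{\eta,\zeta}(\vec x))\quad\text{for all }\vec x\in\Row(\eta).$$
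In $V$ define a colouring $c^*$ of $\mu\times\rho$ by
$$c^*(\langle(\eta_l,\zeta_l)\mid l<k\rangle):=c_{\eta_m,\zeta_m}(\langle\eta_l\mid l<k\rangle),$$
where $m$ is the first place at which $\eta_m$ is maximal. Let $f\in V$ embed $c^*$ into $d$. In $V[J]$ choose $\zeta(\eta)$ with $p_{\eta,\zeta(\eta)}\in J$. Then $\eta\mapsto f(\eta,\zeta(\eta))$ embeds $\dot c[J]$ into $e\circ d$.
\end{proof}

\section{The preparatory forcing $\PP$}\label{preparation}

\subsection{Almost disjoint functions}

Call a sequence $\vec t=\langle t_\alpha\mid\alpha<\chi\rangle$ of functions from $\mu$ to $\mu$ \emph{$\theta$-almost disjoint} if any two of them agree at fewer than $\theta$ points. The following is a version of Baumgartner's thinning-out forcing \cite{Baumgartner}.

\begin{definition}
Let $\theta=\theta^{<\theta}<\mu$ and let $\vec t$ be $\theta^+$-almost disjoint. The conditions of $\mathbb A(\theta,\vec t)$ are triples $(A,B,g)$ with $A\in[\chi]^{<\theta}$, $B\in[\mu]^{<\theta}$ and $g:A\times B\to\theta$. We put $(A',B',g')\leq(A,B,g)$ if $A'\supseteq A$, $B'\supseteq B$, $g'\supseteq g$, and
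$$(t_\alpha(x),g'(\alpha,x))\neq(t_\beta(x),g'(\beta,x))$$
for all distinct $\alpha,\beta\in A$ and all $x\in B'\setminus B$.
\end{definition}

The rectangle of a condition can be enlarged at will by giving the new pairs \emph{fresh} values, meaning values distinct from each other and from all old values. So the forcing adds a function $g:\chi\times\mu\to\theta$. We write $\ell_\alpha(x):=(t_\alpha(x),g(\alpha,x))$.

Suppose that $(A,B,g)$ and $(A',B',g')$ agree on $A^*\times B^*$, where $A^*:=A\cap A'$ and $B^*:=B\cap B'$. Suppose also that the $t_\alpha$ for $\alpha\in A^*$ take pairwise distinct values at each point of $(B\cup B')\setminus B^*$. An \emph{amalgam} of the two conditions is obtained by extending $g\cup g'$ to $(A\cup A')\times(B\cup B')$ with fresh values.

An amalgam extends both conditions. Indeed, let $\alpha,\beta\in A$ be distinct and let $x\in B'\setminus B$. If $\alpha,\beta\in A^*$ then $t_\alpha(x)\neq t_\beta(x)$, and otherwise one of $(\alpha,x)$ and $(\beta,x)$ has a fresh value. The other side is symmetric.

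\begin{lemma}\label{thinning}
The forcing $\mathbb A(\theta,\vec t)$ is $\theta$-directed closed and $\theta^+$-cc. It forces that any two of the $\ell_\alpha$ agree at fewer than $\theta$ points.
\end{lemma}

\begin{proof}
Unions give lower bounds for directed sets. A condition $(A,B,g)$ with distinct $\alpha,\beta\in A$ forces that $\ell_\alpha$ and $\ell_\beta$ differ everywhere outside $B$.

Given $\theta^+$ conditions, we may assume that their sets $A$ and $B$ form $\Delta$-systems with roots $A^*$ and $B^*$, and that they agree on $A^*\times B^*$. There are at most $\theta$ points at which two of the $t_\alpha$ with $\alpha\in A^*$ agree. So for all but at most $\theta$ of the conditions, $B\setminus B^*$ contains no such point. Any two of the remaining conditions have an amalgam.
\end{proof}

\subsection{Defining the iteration}

The rest of this section takes place under the following assumptions.

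\begin{setting}\label{prepsetting}
Let $\kappa$ be inaccessible, and let $\kappa<\mu<\chi$ be regular with $\chi^\mu=\chi$. Let $\vec t$ be a $\kappa^+$-almost disjoint sequence of $\chi$ functions from $\mu$ to $\mu$. Let $\langle N_\alpha\mid\alpha<\chi\rangle$ list all functions from $\mu$ to $\chi$.
\end{setting}

For a set $F$ of functions from $V_\kappa$ to $V_\kappa$ we use the following localisation forcing $\mathbb S(F)$. Its conditions are pairs $(s,E)$, where $s:V_\delta\to V_\kappa$ for some $\delta<\kappa$ and $E\in[F]^{<\kappa}$. We put $(s',E')\leq(s,E)$ if $s'\supseteq s$, $E'\supseteq E$, and $f(x)\in s'(x)$ for all $f\in E$ and $x\in\dom s'\setminus\dom s$. This forcing is $\kappa$-directed closed, and conditions with the same \emph{stem} $s$ are compatible. The union of the generic stems satisfies (L1) for $F$.

\begin{definition}
We define an iteration $\langle\PP_y\mid y\leq\mu\rangle$ with supports of size less than $\kappa$, starting from $\PP_0:=\mathbb A(\kappa,\vec t)$. Suppose that $\PP_y$ is $\kappa$-closed and $\kappa^+$-cc, and has a dense subset of size at most $\chi$; Lemma \ref{cc} will verify this inductively. Using $\chi^\mu=\chi$, fix two lists of $\PP_y$-names.
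\begin{itemize}
\item A list $\langle\dot e_{y,\zeta}\mid\zeta<\chi\rangle$ of all names for functions from $\Row(y)$ to $\kappa$, up to forced equality. Put $\dot c_{\alpha,y}:=\dot e_{y,N_\alpha(y)}$.
\item A list $\langle\dot F_{\alpha,y}\mid\alpha<\chi\rangle$ of names for sets of functions from $V_\kappa$ to $V_\kappa$. It includes, up to forced equality, every name for such a set of size less than $\mu$. Also $\dot F_{0,y}$ names the set of all such functions in $V^{\PP_y}$.
\end{itemize}
In $V^{\PP_y}$, say that $\alpha,\beta<\chi$ \emph{conflict at $y$} if there is $\vec x\in\Row(y)$ such that $c_{\alpha,y}(\vec x)\neq c_{\beta,y}(\vec x)$, although $\ell_\alpha(x)=\ell_\beta(x)$ for every entry $x<y$ of $\vec x$. Let $\mathbb Q_y$ consist of the partial functions from $\chi$ to $\kappa$ of size less than $\kappa$ that never give the same value to two ordinals conflicting at $y$. It is ordered by reverse inclusion. Put
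$$\PP_{y+1}:=\PP_y*\Bigl(\dot{\mathbb Q}_y\times\prod_{\alpha<\chi}\mathbb S(\dot F_{\alpha,y})\Bigr),$$
where the product has supports of size less than $\kappa$. Finally let $\PP:=\PP_\mu$.
\end{definition}

Any ordinal can be added to the domain of a condition in $\mathbb Q_y$ by using a fresh value. So stage $y$ adds a function $Q_y:\chi\to\kappa$. It also adds functions $S_{\alpha,y}$ satisfying (L1) for $F_{\alpha,y}$.

\subsection{Properties of $\PP$}

\begin{lemma}\label{cc}
For each $z\leq\mu$, the forcing $\PP_z$ is $\kappa$-directed closed and $\kappa^+$-cc, and has a dense subset of size at most $\chi$. Moreover $\PP$ forces $2^\kappa=2^\mu=\chi$.
\end{lemma}

\begin{proof}
We argue by induction on $z$. Each iterand is $\kappa$-directed closed, and hence so is $\PP_z$.

Let $p\in\PP_z$ have first coordinate $(A,B,g)$. Call $p$ \emph{determined} if it is trivial at all stages outside $B$, and for each $y\in B\cap z$:
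\begin{itemize}
\item Its $\mathbb Q_y$-part is the canonical name of a function $q_y:A\to\kappa$.
\item Its $\mathbb S(\dot F_{\alpha,y})$-part is trivial for $\alpha\notin A$, and for $\alpha\in A$ has as its stem the canonical name of some $s_{\alpha,y}$.
\item The restriction of $p$ to $\PP_y$ decides $\dot c_{\alpha,y}(\vec x)$ for all $\alpha\in A$ and all $\vec x\in\Row(y)$ with entries in $B$.
\end{itemize}

The determined conditions are dense. Indeed, given any condition we can use $\kappa$-closure to find an extension that does three things. It decides the $\mathbb Q_y$-parts, supports and stems of the given condition, together with the relevant values $\dot c_{\alpha,y}(\vec x)$. It puts the given $A$ into the domain of the $\mathbb Q_y$-part for each $y$ in the given $B\cap z$. And it puts all stages and indices used by the given condition into the new $B$ and $A$. Repeat this $\omega$ times and take coordinatewise unions. Since the sets $E$ can be given nice names, we also get a dense subset of size at most $\chi$.

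Now take $\kappa^+$ determined conditions. To each we associate $A$, $B$ and
$$C:=\{t_\alpha(x)\mid\alpha\in A,\ x\in B\}.$$
We may assume that these form $\Delta$-systems with roots $A^*$, $B^*$ and $C^*$. As in Lemma \ref{thinning}, we may also assume that the $t_\alpha$ for $\alpha\in A^*$ take pairwise distinct values at every point of each $B\setminus B^*$.

The \emph{profile} of $\alpha\in A$ in a condition consists of the following data.
\begin{itemize}
\item For $x\in B^*$, the value $g(\alpha,x)$, and also $t_\alpha(x)$ if this lies in $C^*$.
\item For $y\in B^*\cap z$, the values $q_y(\alpha)$ and $s_{\alpha,y}$, and the decided values of $\dot c_{\alpha,y}(\vec x)$ for $\vec x$ with entries in $B^*$.
\end{itemize}
There are only $\kappa$ possible profiles, and $\kappa^{<\kappa}=\kappa$. So there are two of our conditions, $p$ and $p'$, in which the same profiles occur and in which each $\alpha\in A^*$ has the same profile. We use primes for the data of $p'$.

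Define $r$ as follows. Its first coordinate is an amalgam of those of $p$ and $p'$. At stages outside $B^*$ it copies whichever of $p$ and $p'$ is non-trivial. At a stage $y\in B^*\cap z$ its $\mathbb Q_y$-part is $q_y\cup q'_y$. Its $\mathbb S$-parts at that stage combine those of $p$ and $p'$, which is possible because the stems agree for $\alpha\in A^*$.

We check by induction on $y$ that the restriction of $r$ to $\PP_y$ is a condition below the restrictions of $p$ and $p'$. The only point at issue is that, for $y\in B^*\cap z$, it forces $q_y\cup q'_y\in\dot{\mathbb Q}_y$. The two functions agree on $A^*$. So it is enough to consider $\alpha\in A\setminus A^*$ and $\beta\in A'\setminus A^*$ with $q_y(\alpha)=q'_y(\beta)$.

Work in a $\PP_y$-extension whose generic filter contains the restriction of $r$. Let $\vec x\in\Row(y)$ be such that $\ell_\alpha(x)=\ell_\beta(x)$ for each entry $x<y$. Any such entry lies in $B\cup B'$, by the ordering of $\PP_0$. It cannot lie in $B\setminus B^*$, where $(\beta,x)$ has a fresh value, nor in $B'\setminus B^*$, where $(\alpha,x)$ does. Hence $x\in B^*$, and
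$$t_\alpha(x)=t_\beta(x)\in C\cap C'=C^*.$$
Choose $\bar\beta\in A$ whose profile in $p$ is that of $\beta$ in $p'$. Then $\ell_{\bar\beta}(x)=\ell_\beta(x)=\ell_\alpha(x)$ for each entry $x<y$, and $q_y(\bar\beta)=q'_y(\beta)=q_y(\alpha)$. Since $q_y\in\mathbb Q_y$, the ordinals $\alpha$ and $\bar\beta$ do not conflict at $y$. Therefore
$$c_{\alpha,y}(\vec x)=c_{\bar\beta,y}(\vec x)=c_{\beta,y}(\vec x),$$
where the second equality comes from the equality of profiles. So $\alpha$ and $\beta$ do not conflict at $y$. This proves the chain condition.

Counting nice names gives $2^\mu\leq\chi$ in $V^{\PP}$. By density the $\chi$ functions $x\mapsto g(\alpha,x)$ on $\kappa$ added by $\PP_0$ are distinct, so $2^\kappa\geq\chi$.
\end{proof}

\begin{lemma}\label{colouring}
$\PP$ forces that there is a universal $\kappa$-colouring of $\mu$.
\end{lemma}

\begin{proof}
In the extension let $X:=\mu\times(\mu\times\kappa)\times\kappa$, a set of size $\mu$. Define injections $f_\alpha:\mu\to X$ by
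$$f_\alpha(y):=(y,\ell_\alpha(y),Q_y(\alpha)).$$
Define a colouring $d$ of $X$ by
$$d(f_\alpha\circ\vec x):=c_{\alpha,y}(\vec x)\quad\text{for }\alpha<\chi,\ y<\mu,\ \vec x\in\Row(y),$$
and give all other sequences the colour $0$.

This is well defined. Suppose that $f_\alpha\circ\vec x=f_\beta\circ\vec x\,'$ with $\vec x\in\Row(y)$. Then $\vec x=\vec x\,'$, the functions $\ell_\alpha$ and $\ell_\beta$ agree on the entries of $\vec x$, and $Q_y(\alpha)=Q_y(\beta)$. So $\alpha$ and $\beta$ do not conflict at $y$, and $c_{\alpha,y}(\vec x)=c_{\beta,y}(\vec x)$.

Let $\dot c$ name a $\kappa$-colouring of $\mu$. By the $\kappa^+$-cc and the regularity of $\mu$, there is in $V$ a strictly increasing $\phi:\mu\to\mu$ such that the restriction of $\dot c$ to $\Row(\eta)$ is equivalent to a $\PP_{\phi(\eta)}$-name. So for each $\eta$ there is $\zeta_\eta<\chi$ with
$$\Vdash\dot e_{\phi(\eta),\zeta_\eta}(\phi\circ\vec x)=\dot c(\vec x)\quad\text{for all }\vec x\in\Row(\eta).$$
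Take $\alpha$ such that $N_\alpha(\phi(\eta))=\zeta_\eta$ for all $\eta$. Then $f_\alpha\circ\phi$ is forced to embed $\dot c$ into $d$.
\end{proof}

\section{Construction of the model}\label{model}

\begin{setting}
Assume the hypotheses of Theorem \ref{main}, and put $\mu:=\kappa^{+n}$ and $\chi:=\kappa^{+\gamma+1}$.
\end{setting}

\subsection{The forcing construction}

We use Laver's preparation \cite{Laver}, started above $\lambda^+$. For a supercompact $\kappa$ this is a $\lambda^+$-closed, $\kappa$-cc forcing $\mathbb L\subseteq V_\kappa$ with the following properties. If $\dot{\mathbb Q}$ names a $\kappa$-directed closed forcing, then $\kappa$ is supercompact after $\mathbb L*\dot{\mathbb Q}$. Moreover, for all sufficiently large $\Theta$ there is $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\Theta$ and ${}^\Theta M\subseteq M$, such that $j(\mathbb L)=\mathbb L*\dot{\mathbb Q}*\dot{\mathbb L}'$ with $\dot{\mathbb L}'$ forced to be $\Theta^+$-closed.

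First force with $\mathbb L$ and then with $\Add(\mu,\chi)$. Let $t_\alpha(x)<\mu$ code the restriction to $x$ of the $\alpha$th Cohen subset of $\mu$. These functions are $\mu$-almost disjoint. Next apply Lemma \ref{thinning} for $\theta=\kappa^{+(n-1)},\dots,\kappa^+$ in turn, each time replacing the $t_\alpha$ by the $\ell_\alpha$, coded as functions into $\mu$. There are no such steps if $n=1$. At each step $\theta^{<\theta}=\theta$ holds, because the forcing done since $\mathbb L$ is $\theta^+$-closed.

Call the resulting model $V'$. In it $\kappa$ is supercompact, all cardinals from $\kappa$ upwards have been preserved, $\chi^\mu=\chi$, and GCH holds from $\chi$ upwards. There is also a $\kappa^+$-almost disjoint sequence $\vec t$ of length $\chi$.

Let $G$ be generic over $V'$ for the Laver preparation of $V'$, which we again call $\mathbb L$. Setting \ref{prepsetting} holds in $V'[G]$. Let $H$ be $\PP$-generic over $V'[G]$, let $H_y$ be its restriction to $\PP_y$, and put $W:=V'[G][H]$.

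\begin{lemma}\label{lift}
Setting \ref{embedding} holds in $W$.
\end{lemma}

\begin{proof}
Lemma \ref{cc} gives $2^\kappa=\chi$. Take $\Theta$ much larger than $\chi$, and $j:V'\to M'$ with $j(\mathbb L)=\mathbb L*\dot\PP*\dot{\mathbb L}'$ as above. Since $\mathbb L*\dot\PP$ is small, $M'[G][H]$ is closed under $\Theta$-sequences in $W$. Let $I$ be $\mathbb L'$-generic over $W$, and lift $j$ to
$$j:V'[G]\to M_1:=M'[G][H][I].$$
Then $I$ adds no $\Theta$-sequences of ordinals, $M_1$ is closed under $\Theta$-sequences in $W[I]$, and $j(\PP)$ is $\Theta^+$-closed in $W[I]$.

We build a condition $m\in j(\PP)$ that is non-trivial only at its first coordinate and at the stages in $j``\mu$. We maintain that its restriction to $j(\PP_y)$ is below $j``H_y$. Its first coordinate is the union of the directed set $j``H_0$. Limit stages cause no difficulty, because supports have size less than $\kappa$ and $M_1$ is closed.

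Suppose that $m$ has been defined below stage $j(y)$. Any $j(\PP_y)$-generic filter containing this part of $m$ allows us to lift $j$ to $V'[G][H_y]$. The restriction of this lift to any set of size at most $\chi$ belongs to the corresponding extension of $M_1$. Let $m(j(y))$ name the following condition of that extension.
\begin{itemize}
\item Its $j(\mathbb Q_y)$-part is the union of the $j$-images of the conditions in the $\mathbb Q_y$-generic filter.
\item For $\alpha<\chi$, its $j(\alpha)$th localisation part is $(s^*,j``F_{\alpha,y})$. Here $s^*$ has domain $V^{M_1}_{\kappa+\omega}$, agrees with $S_{\alpha,y}$ on $V_\kappa$, and satisfies
$$s^*(\sigma)=\{j(f)(\sigma)\mid f\in F_{\alpha,y}\}\quad\text{for }\sigma\notin V_\kappa.$$
\end{itemize}
This is a condition because $\chi<j(\kappa)$. Let $(s,E)$ be in the $\mathbb S(F_{\alpha,y})$-generic filter, so that $j(s,E)=(s,j``E)$, and let $f\in E$. For $x\in V_\kappa\setminus\dom s$ we have $j(f)(x)=f(x)\in S_{\alpha,y}(x)$. For $\sigma\in\dom s^*\setminus V_\kappa$ we have $j(f)(\sigma)\in s^*(\sigma)$ by definition. So $(s^*,j``F_{\alpha,y})\leq j(s,E)$, and the recursion continues.

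Take $H^*$ that is $j(\PP)$-generic over $W[I]$ with $m\in H^*$, and lift $j$ to $j:W\to M:=M_1[H^*]$. The model $W[I][H^*]$ has no $\Theta$-sequences of ordinals other than those of $W$, and these all belong to $M$. By the choice of $m$, each $S_{\alpha,y}$ satisfies (L2) as well as (L1) for $F_{\alpha,y}$.

Finally, by the chain condition every subset of $\HH^W$ of size less than $\mu$ in $W$ belongs to some $V'[G][H_y]$. It is therefore one of the $F_{\alpha,y}$. In particular $\HH^W=\bigcup_{y<\mu}F_{0,y}$.
\end{proof}

Let $u\in W$ be the $\mu$-directed sequence given by Proposition \ref{exists}, and let $J$ be $\R_u$-generic over $W$. Our final model is $W[J]$.

\subsection{The universal graph}

\begin{proof}[Proof of Theorem \ref{main}]
The forcing that produced $W$ is $\lambda^+$-closed. So by Proposition \ref{cardinals}(b), $W[J]$ has the same subsets of $\lambda$ as $V$.

By Proposition \ref{cardinals}(d), $\kappa$ is a strong limit in $W[J]$. The infinite cardinals below it consist of those up to $\lambda^+$, followed by $\lambda$ blocks of order type $\gamma+3<\lambda$. The initial part has order type less than $\lambda$, because $\lambda<\aleph_\lambda$. As $\lambda$ is regular, the total order type is $\lambda$, and so $\kappa=\aleph_\lambda$.

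In $W$ the forcing $\R_u$ is $\kappa^+$-cc and has size at most $\chi$, and $2^\kappa=2^\mu=\chi$. Hence in $W[J]$ we have $\mu=\aleph_{\lambda+n}$ and $2^\kappa=2^\mu=\chi=\aleph_{\lambda+\gamma+1}$. This is (a).

By Lemma \ref{colouring} there is a universal $\kappa$-colouring of $\mu$ in $W$, and by Lemma \ref{small} the forcing $\R_u$ is $(\kappa,\mu)$-small. Lemma \ref{transfer} now gives (b).
\end{proof}

\subsection{Universal graphs in all cardinalities}

\begin{proof}[Proof of Theorem \ref{all}]
Now $\mu=\kappa^+$ and $\chi=\kappa^{++}$. In $W$, the following statement holds for $\rho=\kappa$:
\begin{quote}
$2^\rho=2^{\rho^+}=\rho^{++}$, $2^{\rho^{++}}=\rho^{+3}$, and there is a universal $\rho$-colouring of $\rho^+$.
\end{quote}
It also holds in $M$, since $W$ and $M$ have the same $H(\chi^{++})$. So by Proposition \ref{exists} it holds in $W$ for $\rho=\kappa_v$, for $U_{u,i}$-most $v$ and every $i<\lambda$. Choose $J$ to contain a condition $p$ with $a^p=\{-1\}$ whose constraints are defined only at such $v$. Then the statement holds in $W$ for every $\rho=\kappa_i$.

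Recall that there is a universal graph on $\theta$ whenever $2^{<\theta}=\theta$. In $W[J]$ this equation holds for $\theta\leq\lambda^+$, for $\theta=\kappa$ and for $\theta\geq\kappa^{++}$. The cardinal $\kappa^+$ is covered by Theorem \ref{main}. The remaining cardinals are $\kappa_i$, $\kappa_i^+$, $\kappa_i^{++}$ and $\kappa_i^{+3}=\tau_i$ for $i<\lambda$.

All bounded subsets of $\tau_i$ lie in $W[J_i]$, and $\R_{v_i}$ is $\kappa_i^+$-cc of size at most $\kappa_i^{++}$. Counting names gives $2^{<\theta}=\theta$ for $\theta=\kappa_i^{++}$ and $\theta=\kappa_i^{+3}$. The same equation holds for $\theta=\kappa_i$. This follows from Proposition \ref{cardinals}(c) if $i$ is not a limit, and from Proposition \ref{cardinals}(d) applied to $v_i$ if it is.

It remains to treat $\kappa_i^+$. The model $W[J_i]$ is an extension of $W$ by a $\kappa_i^+$-cc, $(\kappa_i,\kappa_i^+)$-small forcing. For limit $i$ this is Lemma \ref{small}, as $v_i$ is $\kappa_i^+$-directed. For other $i$ the forcing in Proposition \ref{cardinals}(c) has a Boolean completion of size $\kappa_i$, which can serve as $\mathcal B$. By Lemma \ref{transfer} there is a universal graph on $\kappa_i^+$ in $W[J_i]$. It remains universal in $W[J]$, which has no further graphs on $\kappa_i^+$.
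\end{proof}

We do not know whether the bound $\gamma<\lambda$ in Theorem \ref{main} can be relaxed to $\gamma<\lambda^+$. Nor do we know whether there can be universal graphs on both $\aleph_{\lambda+1}$ and $\aleph_{\lambda+2}$ when $\aleph_\lambda$ is a strong limit and $2^{\aleph_\lambda}>\aleph_{\lambda+2}$.

\end{document}
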